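\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Extra large metrics on polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\gs}{\sigma}
\newcommand{\lk}{\operatorname{Lk}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\car}{\operatorname{car}}
\newcommand{\cat}{{\mathrm{CAT}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
A piecewise spherical complex is extra large, in the terminology of M.~Gromov, if all closed geodesics in it and in its links are longer than $2\pi$. Polyhedra of dimension at most 3 are known to carry such metrics, obtained from flag-no-square triangulations, but manifolds of dimension at least 5 have no triangulations of that kind. It is shown that every finite-dimensional simplicial complex nevertheless has a subdivision with an extra large metric. The metric is pulled back from a single subdivided simplex, so it is invariant under automorphisms and is extra large on every subcomplex of the original complex as well. The proof exhibits each compact polyhedron as the polar dual of a simple hyperbolic polyhedron without cusps.
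\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
Extra large complexes were singled out by M.~Gromov \cite{Gromov1987} as the appropriate links for polyhedra of strictly negative curvature; see \cite{DavisMoussong1999, Rivin2005}. A piecewise spherical complex is $\cat(1)$ when the closed geodesics in it and in its links have length at least $2\pi$, and it is extra large when these inequalities are all strict. Strictness is what allows the shapes of the cells to be perturbed, as in the work of G.~Moussong \cite{Moussong1988} on word hyperbolic Coxeter groups.

The weak inequalities place no restriction on topology. V.~Berestovskii \cite{Berestovskii1983} proved that the barycentric subdivision of any finite complex is $\cat(1)$ when all of its edges are given length $\pi/2$. Such an all-right metric is extra large exactly when the complex is flag and has no empty squares. Subdivisions with this property were found by A.~Dranishnikov \cite{Dranishnikov1999} in dimension 2 and by P.~Przytycki and J.~\'Swi\k{a}tkowski \cite{PrzytyckiSwiatkowski2009} in dimension 3. They do not exist for the 4--sphere or for any manifold of dimension at least 5 \cite{Moussong1988, JanuszkiewiczSwiatkowski2003}. On the other hand, spheres of all dimensions do have extra large metrics. These are the polar duals of compact convex hyperbolic polytopes, studied by C.~Hodgson and I.~Rivin \cite{HodgsonRivin1993} in dimension 3 and by R.~Charney and M.~Davis \cite{CharneyDavis1995} in general.

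We prove that the strict inequalities place no restriction on topology either: every finite-dimensional simplicial complex has an extra large subdivision. The construction is canonical in the manner of a hyperbolization procedure \cite{DavisJanuszkiewicz1991}. For each $n$ there is one subdivided and metrized $n$--simplex which serves for all complexes of dimension at most $n$.

The main observation is that polar duals of hyperbolic polyhedra of \emph{infinite} volume can have arbitrary topology. We place a given complex in the boundary of upper half-space and cover it by Euclidean balls whose radii decrease rapidly from one skeleton to the next. The region above the corresponding hemispheres is a convex polyhedron, and its polar dual turns out to be a triangulation of the complex with which we began, with no additional cells. Coverings on several scales are familiar in mesh generation under the name of protecting balls \cite{ChengDeyRamos2010}, and the dual complex of a union of balls is due to H.~Edelsbrunner \cite{Edelsbrunner1995}.

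Section \ref{s:polar} treats polar duals. The result proved there is a case of the theorem of Charney and Davis, and we include a proof because the noncompact case is essential to us. Section \ref{s:balls} contains the new construction, which realizes an arbitrary finite complex as a polar dual. In Section \ref{s:main} we state the existence question formally, answer it, and discuss how far the constant $2\pi$ can be improved.

\section{Piecewise Spherical Complexes and Polar Duals}\label{s:polar}
We first fix our conventions on geodesics. We then describe polar duals in a form that passes directly to links.

\subsection{Extra large complexes}\label{ss:large}
A \emph{spherical simplex} is the set of unit vectors in the cone spanned by linearly independent vectors of a Euclidean space. It is determined by the Gram matrix of its vertices. All piecewise spherical simplicial complexes considered here have finitely many shapes of simplices. The intrinsic distance is denoted by $d$, and it is infinite between different components. The \emph{carrier} of a point is the smallest simplex containing it.

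The \emph{link} $\lk(s)$ of a simplex $s$ is again piecewise spherical. A simplex $t\supset s$ contributes to it the spherical simplex spanned by the projections of the vertices of $t\setminus s$ to the orthogonal complement of the span of $s$. The link of the empty simplex is the whole complex. A \emph{closed geodesic} is a locally isometric map of a circle. The complex is \emph{extra large} if, for every simplex $s$, the empty one included, each closed geodesic in $\lk(s)$ has length greater than $2\pi$. An extra large complex is $\cat(1)$, as are its links, by \cite[II.5.2 and II.5.4]{BridsonHaefliger1999} and induction on dimension.

We use the following standard facts \cite[Chapter I.7]{BridsonHaefliger1999}. Two points at finite distance are joined by a shortest geodesic. A local geodesic of finite length consists of finitely many great circle arcs, each lying in a simplex. At a point $x$ where two of these arcs meet, the directions $\alpha$ and $\beta$ in which they leave $x$ are at distance at least $\pi$ in the space of directions.

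If $s$ is the carrier of $x$, then this space of directions is the spherical join of a round sphere with $\lk(s)$. Write $\alpha=\alpha_0+\rho a$ and $\beta=\beta_0+\rho' b$, where $\alpha_0,\beta_0$ are tangent to $s$, where $\rho,\rho'\ge0$, and where $a,b\in\lk(s)$. The cosine of the distance from $\alpha$ to $\beta$, truncated at $\pi$, is
$\ip{\alpha_0}{\beta_0}+\rho\rho'\cos\min\{d(a,b),\pi\}$.
This equals $-1$ only if
\begin{equation}\label{e:join}
\beta_0=-\alpha_0,\qquad \rho=\rho',\qquad\text{and either }\rho=0\text{ or }d(a,b)\ge\pi.
\end{equation}

\subsection{Simple systems}\label{ss:systems}
Let $E$ be a real vector space with a symmetric bilinear form of signature $(n,1)$. Let $C$ be the \emph{future cone}, that is, one of the two components of $\{v\ne0:\ip vv\le0\}$, and let $\hh=\{y\in C:\ip yy=-1\}$ be hyperbolic $n$--space. Two vectors of $C$ have negative inner product unless they are null and proportional. A unit vector $u$, meaning one with $\ip uu=1$, determines the hyperplane $H_u=u^\perp\cap\hh$.

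Given a finite family $A=(a_i)_{i\in I}$ of vectors in $E$, put
\[
Q=\{v\in C:\ip v{a_i}\le0\text{ for all }i\in I\},\qquad X=Q\cap\hh,
\]
and for $v\in Q$ put $I_v=\{i:\ip v{a_i}=0\}$. We call $A$ a \emph{simple system} if $Q$ is nonempty and the Gram matrix of $(a_i)_{i\in I_v}$ is positive definite for every $v\in Q$. For timelike $v$ this says that the convex polyhedron $X$ is simple. For null $v$ it says that $X$ has no cusps. The volume of $X$ may be infinite.

\begin{lemma}\label{l:complex}
Let $A$ be a simple system, let $v\in Q$, and let $s\subset I_v$. Then $s=I_y$ for some $y\in X$.
\end{lemma}
\begin{proof}
The vectors $a_i$, $i\in I_v$, are independent and span a positive definite subspace. So some $z\in\hh$ is orthogonal to all of them, and some $w\in E$ has $\ip w{a_i}=0$ for $i\in s$ and $\ip w{a_i}=-1$ for $i\in I_v\setminus s$. For $0<\epsilon'\ll\epsilon\ll1$, a multiple of $v+\epsilon z+\epsilon'w$ is the required point.
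\end{proof}

Thus the sets $I_v$ form a simplicial complex $\Sigma=\Sigma(A)$, the \emph{polar dual} of $X$. We give $s\in\Sigma$ the shape of the spherical simplex spanned by $(a_i)_{i\in s}$. Suppose $u$ is a positive combination of these vectors and $v\in Q$. Then $\ip uv\le0$, with equality if and only if $s\subset I_v$. By Lemma \ref{l:complex} the vector $u$ therefore determines $s$, and we may regard $\Sigma$ as a compact set of unit vectors in $E$. To summarize,
\begin{equation}\label{e:support}
\begin{gathered}
\ip uv\le0\quad\text{for }u\in\Sigma,\ v\in Q,\\
\text{with equality exactly when the carrier of $u$ lies in }I_v.
\end{gathered}
\end{equation}
Each $H_u$, $u\in\Sigma$, meets $X$. Fix $y_0\in X$ with $I_{y_0}=\emptyset$. Since $\ip u{y_0}<0$ on $\Sigma$, the set $\Sigma$ contains no pair of opposite vectors.

\begin{lemma}\label{l:links}
Let $s\in\Sigma(A)$, and let $E_s$ be the orthogonal complement of the vectors $a_i$, $i\in s$. The projections to $E_s$ of the vectors $a_i$, $i\notin s$, form a simple system. Its cone is $Q\cap E_s$, and its polar dual is $\lk(s)$.
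\end{lemma}
\begin{proof}
The space $E_s$ has signature $(n-|s|,1)$, and projection does not alter inner products with vectors of $E_s$. This identifies the cone, which is nonempty because $s\in\Sigma$. For $v\in Q\cap E_s$ the new index set is $I_v\setminus s$. Its Gram matrix is a Schur complement of the Gram matrix of $I_v$, hence positive definite, and it is the matrix that defines the corresponding simplex of $\lk(s)$.
\end{proof}

\begin{examples}
If $X$ is a compact polygon in the hyperbolic plane, then $\Sigma$ is a circle whose length is the sum of the exterior angles, namely $2\pi+\operatorname{Area}(X)$. By contrast, four planes in hyperbolic 3--space that meet at right angles around an ideal vertex give a circle of length exactly $2\pi$. Their normal vectors do not form a simple system.
\end{examples}

\subsection{Supporting hyperplanes}
For the rest of this section $A$ is a simple system. We need three elementary facts about $X$.

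\begin{lemma}\label{l:redundant}
If $v\in C$ and $\ip vu\le0$ for all $u\in\Sigma$, then $v\in Q$.
\end{lemma}
\begin{proof}
Otherwise let $v'$ be the last point of $Q$ on the linear segment from $y_0$ to $v$. There is an index $i$ with $\ip{v'}{a_i}=0$ and $\ip v{a_i}>0$. Then $i\in I_{v'}$ is a vertex of $\Sigma$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{l:meet}
For $a,b\in\Sigma$, the hyperplanes $H_a$ and $H_b$ meet if and only if $\ip ab>-1$.
\end{lemma}
\begin{proof}
If they meet at $y$, then $a$ and $b$ are unit vectors of the Euclidean space $y^\perp$, and they are not opposite. Hence $\ip ab>-1$.

Suppose they are disjoint. Then $b\ne\pm a$ and $\ip ab^2\ge1$, so the nonzero vector $b'=b-\ip ab a$ lies in $C$ or in $-C$. Choose $x\in X\cap H_a$ and $y\in X\cap H_b$. As $\ip x{b'}=\ip xb\le0$, we have $b'\in C$. It follows that $\ip ab\ip ya=-\ip y{b'}>0$. Since $\ip ya\le0$, this gives $\ip ab<0$, and so $\ip ab\le-1$.
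\end{proof}

\begin{lemma}\label{l:visible}
For $z\in\hh$, any two points of $\Sigma_z=\{u\in\Sigma:\ip uz\ge0\}$ are joined by a path in $\Sigma_z$.
\end{lemma}
\begin{proof}
If $z\in X$, then $\Sigma_z$ is the simplex $I_z$. Assume that $z\notin X$.

For $w\in\hh\setminus X$, let $x(w)$ be the nearest point of $X$, and let $\nu(w)$ be the unit tangent vector at $x(w)$ that points toward $w$. It lies in the normal cone of $X$ at $x(w)$, which is spanned by the $a_i$ with $i\in I_{x(w)}$. Thus $\nu$ is a continuous map from $\hh\setminus X$ to $\Sigma$, and $\ip{\nu(w)}w>0$.

Given $u\in\Sigma_z$, choose $x\in X\cap H_u$, and let $x'$ be the last point of $X$ on the geodesic segment $[x,z]$. The function $\ip u\cdot$ is nonnegative on this segment, so $\ip u{x'}=0$ by \eqref{e:support}. Each $w\in(x',z]$ is a nonnegative combination of $x'$ and $z$, while $\ip{\nu(w)}{x'}\le0<\ip{\nu(w)}w$. Hence $\nu(w)\in\Sigma_z$. When $w$ is close to $x'$ we have $I_{x(w)}\subset I_{x'}$. Then $u$ and $\nu(w)$ both lie in the simplex $I_{x'}$, and the arc between them stays in $\Sigma_z$. Moving $w$ to $z$ completes a path in $\Sigma_z$ from $u$ to $\nu(z)$.
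\end{proof}

\subsection{The bending of geodesics}
A unit speed local geodesic $\gamma$ in $\Sigma$ is a curve in $E$ that satisfies $\gamma''=-\gamma$ except at finitely many times. We call $\gamma'(t+)-\gamma'(t-)$ its \emph{jump} at time $t$.

\begin{proposition}\label{p:jump}
Let $A$ be a simple system.
\begin{enumerate}
\item Every nonzero jump of a local geodesic in $\Sigma$ lies in $Q$.
\item For all $a,b\in\Sigma$ we have $\ip ab\le\cos\min\{d(a,b),\pi\}$.
\item If $d(a,b)\ge\pi$, then $a+b\in Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove the three statements together by induction on $n$. For $n=0$ the set $\Sigma$ is empty.

(1) Let $s$ be the carrier of $\gamma(t)$. The jump is $\alpha+\beta$, where $\alpha=-\gamma'(t-)$ and $\beta=\gamma'(t+)$. If it is nonzero, then by \eqref{e:join} it equals $\rho(a+b)$, where $\rho>0$ and $a,b$ are points of $\lk(s)\subset E_s$ at distance at least $\pi$. By Lemma \ref{l:links} and the inductive hypothesis (3), it lies in $Q\cap E_s$.

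(2) First let $t=d(a,b)\le\pi$. Take a shortest geodesic $\gamma$ from $a$ to $b$, with nonzero jumps $\mu_i$ at times $t_i\in(0,t)$. Then
\[
b=(\cos t)\,a+(\sin t)\,\gamma'(0+)+\sum_i\sin(t-t_i)\,\mu_i.
\]
We have $\ip a{\gamma'(0+)}=0$, and $\ip a{\mu_i}\le0$ by (1) and \eqref{e:support}. Hence $\ip ab\le\cos t$.

Now let $d(a,b)>\pi$, and suppose that $\ip ab>-1$. By Lemma \ref{l:meet} there is a point $z\in H_a\cap H_b$. By Lemma \ref{l:visible} a path in $\Sigma_z$ joins $a$ to $b$. Some point $u$ of this path has $d(a,u)=\pi$, and so $\ip au\le-1$ by the first case. However, if $x\in X\cap H_a$, then $\ip uz\ge0\ge\ip ux$. So $H_u$ meets the segment $[z,x]\subset H_a$, which contradicts Lemma \ref{l:meet}.

(3) By (2), $\ip{a+b}{a+b}\le0$. Also $\ip{a+b}{y_0}<0$, so $a+b\in C$. For any $u\in\Sigma$, the numbers $\min\{d(a,u),\pi\}$ and $\min\{d(b,u),\pi\}$ add up to at least $\pi$. Hence $\ip{a+b}u\le0$, again by (2). Lemma \ref{l:redundant} now applies.
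\end{proof}

\subsection{Closed geodesics}
Following Hodgson and Rivin \cite{HodgsonRivin1993}, we compare a closed geodesic in $\Sigma$ with a closed polygon in $\hh$. The comparison rests on the hyperbolic form of Fenchel's inequality.

\begin{lemma}\label{l:fenchel}
Let $p_1,\dots,p_m$, $m\ge2$, be the vertices of a closed geodesic polygon in $\hh$, with consecutive vertices distinct. Let $\theta_i\in[0,\pi]$ be the angle between the incoming and outgoing velocities at $p_i$. Then $\sum\theta_i\ge2\pi$, and the inequality is strict if some $\theta_i$ lies in $(0,\pi)$.
\end{lemma}
\begin{proof}
For $m=2$ both angles equal $\pi$. Suppose that $m\ge3$ and $p_{i-1}\ne p_{i+1}$. Let $\phi$ and $\psi$ be the angles of the triangle $p_{i-1}p_ip_{i+1}$ at $p_{i-1}$ and $p_{i+1}$. Then $\phi+\psi\le\theta_i$, with strict inequality if $0<\theta_i<\pi$. Deleting the vertex $p_i$ removes $\theta_i$ from the sum and increases the two neighboring terms by at most $\phi$ and $\psi$. The weak inequality follows by induction for polygons with distinct vertices, and then in general by continuity. If $0<\theta_i<\pi$, then $m\ge3$ and $p_{i-1}\ne p_{i+1}$, and deleting $p_i$ strictly decreases the sum.
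\end{proof}

\begin{theorem}[cf.\ Charney and Davis \cite{CharneyDavis1995}]\label{t:polar}
The polar dual of a simple system is extra large.
\end{theorem}
\begin{proof}
By Lemma \ref{l:links} it is enough to show that a closed geodesic $\gamma$ in $\Sigma$ itself has length greater than $2\pi$. Let $t_1,\dots,t_m$ be the times, in cyclic order, at which $\gamma$ has a nonzero jump. The jumps $\mu_i$ lie in $Q$ by Proposition \ref{p:jump}. Since $\Sigma$ contains no opposite vectors, we have $m\ge1$, and the part of $\gamma$ from $t_{i-1}$ to $t_i$ is an arc of length $\ell_i<\pi$ in the unit circle of a positive definite plane $\Pi_i$.

Put $Z_i=\Pi_i^\perp\cap\hh$, a totally geodesic subspace of codimension 2. The vector $\mu_i$ lies in $\Pi_i+\Pi_{i+1}$ and is orthogonal to no point of $\hh$. Hence $Z_i\cap Z_{i+1}=\emptyset$, and in particular $m\ge2$.

We claim that some closed polygon with vertices $p_i\in Z_i$ has least perimeter. If not, a minimizing sequence leaves every compact set. The vertices of each polygon stay a bounded distance apart, so along a subsequence they all converge to the same ideal point. This point is represented by a null vector $\xi\in C$ orthogonal to every $\Pi_i$. Then $\ip\xi{\mu_1}=0$, so $\xi$ is a positive multiple of $\mu_1$ and lies in $Q$. By \eqref{e:support}, all of $\gamma$ lies in the simplex $I_\xi$. The span of that simplex is positive definite, yet it contains $\mu_1$. This contradiction proves the claim.

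Take a polygon of least perimeter. Let $w^-$ and $w^+$ be its incoming and outgoing unit velocities at $p_i$. The tangent space of $\hh$ at $p_i$ is the orthogonal sum of $\Pi_i$ and the tangent space of $Z_i$. By minimality, $w^-$ and $w^+$ have the same component along $Z_i$.

To find their components in $\Pi_i$, put $e^-=\gamma'(t_{i-1}+)$ and $e^+=\gamma'(t_i-)$, so that $\ip{e^-}{e^+}=\cos\ell_i$. Modulo $p_i$, the vector $w^+$ is a positive multiple of $p_{i+1}$. Both $\gamma(t_i)$ and $\gamma'(t_i+)=e^++\mu_i$ lie in $\Pi_{i+1}$, and therefore
\[
\ip{p_{i+1}}{\gamma(t_i)}=0,\qquad \ip{p_{i+1}}{e^+}=-\ip{p_{i+1}}{\mu_i}>0.
\]
So the component of $w^+$ in $\Pi_i$ is $\lambda^+e^+$ with $\lambda^+>0$. Likewise, modulo $p_i$, the vector $w^-$ is a positive multiple of $-p_{i-1}$, and
\[
\ip{-p_{i-1}}{\gamma(t_{i-1})}=0,\qquad \ip{-p_{i-1}}{e^-}=-\ip{p_{i-1}}{\mu_{i-1}}>0.
\]
So the component of $w^-$ in $\Pi_i$ is $\lambda^-e^-$ with $\lambda^->0$. As $w^-$ and $w^+$ are unit vectors, $\lambda^-$ and $\lambda^+$ have a common value $\lambda\le1$. Thus
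\[
\cos\theta_i=\lambda^2\cos\ell_i+1-\lambda^2\ge\cos\ell_i,
\]
that is, $\theta_i\le\ell_i<\pi$. By Lemma \ref{l:fenchel} the $\theta_i$ are not all zero, so the strict form of that lemma applies. We conclude that $\sum\ell_i\ge\sum\theta_i>2\pi$.
\end{proof}

\section{Systems of Balls and Their Triangulations}\label{s:balls}
The aim of this section is to produce a simple system whose polar dual subdivides a prescribed finite complex. All choices are made once, in a single simplex.

\subsection{Balls in the standard simplex}\label{ss:model}
Fix $n$, and let $\Delta\subset\rr^{n+1}$ be the convex hull of the standard basis. For $p\in\Delta$, let $\car(p)$ be the smallest face containing $p$, and let $m(p)$ be the smallest nonzero coordinate of $p$. The \emph{power} of a point $x$ with respect to a ball of center $p$ and radius $r_p$ is
\[
\pi_p(x)=|x-p|^2-r_p^2.
\]

\begin{proposition}\label{p:balls}
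There are a finite set $P\subset\Delta$ and radii $r_p>0$, $p\in P$, with the following properties.
\begin{enumerate}
\item Each face of $\Delta$ is covered by the open balls whose centers lie in that face.
\item If $p,q\in P$, possibly equal, and $\dim\car(p)\le\dim\car(q)$, then $r_p+r_q<m(p)$.
\item If $S\subset P$ is affinely dependent, then there is no point at which the functions $\pi_p$, $p\in S$, all agree.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with balls of radius $1/3$ at the vertices. Suppose that centers have been chosen in the faces of dimension less than $j$, so that (1) holds for those faces and (2) holds. In each $j$--face consider the points not covered by the open balls centered in its boundary. They form a compact subset of the interior of the face. Choose $r>0$ no larger than any earlier radius, and so small that $2r<m(x)$ on all of these compact sets. Cover each set by finitely many open balls of radius $r$ centered in it. Now (1) holds for the $j$--faces. Condition (2) holds for two new centers by the choice of $r$. For an old center $p$ and a new center $q$ it holds because $r_p+r_q\le2r_p<m(p)$.

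Conditions (1) and (2) survive a small change of the radii. For each affinely dependent $S$, fix a nontrivial relation $\sum_S\lambda_pp=0$ with $\sum_S\lambda_p=0$. If the functions $\pi_p$, $p\in S$, agree at some point, then $\sum_S\lambda_p(|p|^2-r_p^2)=0$. Thus (3) holds as soon as the vector of squared radii avoids finitely many affine hyperplanes.
\end{proof}

\subsection{Complexes over the simplex}
A \emph{complex over $\Delta$} is a simplicial complex $L$ together with a simplicial map $f\colon L\to\Delta$ that is injective on each simplex. In the rest of this section $L$ is finite and nonempty, with vertex set $V$. We realize it in $\rr^V$ by sending its vertices to the standard basis.

The map $f$ takes each simplex isometrically onto a face of $\Delta$. We call the points of $f^{-1}(P)$ the \emph{centers}, and about each center $p$ we place the ball in $\rr^V$ of radius $r_p=r_{f(p)}$. The notations $\car(p)$, $m(p)$ and $\pi_p$ keep their meanings, and conditions (1) and (2) of Proposition \ref{p:balls} continue to hold.

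\begin{lemma}\label{l:nested}
If the closed ball about $p$ meets a simplex $\gs$ of $L$, then $p\in\gs$. If several closed balls have a point of $\rr^V$ in common, then their centers lie in a single simplex of $L$.
\end{lemma}
\begin{proof}
If $p\notin\gs$, then some coordinate vanishes on $\gs$ and is at least $m(p)$ at $p$. So the distance from $p$ to $\gs$ is at least $m(p)>r_p$.

For the second statement, choose among the given centers one, say $q$, whose carrier has the largest dimension. If another center $p$ were not in $\car(q)$, the same reasoning would give $|p-q|\ge m(p)>r_p+r_q$, and the two balls would be disjoint.
\end{proof}

\subsection{The triangulation}
For $x\in\rr^V$ put
\[
\Psi(x)=\min_p\pi_p(x),\qquad N(x)=\{p:\pi_p(x)=\Psi(x)\},
\]
where $p$ ranges over the centers.

\begin{lemma}\label{l:power}
Let $\gs$ be a simplex of $L$.
\begin{enumerate}
\item If $x\in\gs$, then $\Psi(x)<0$, and $N(x)$ is an affinely independent subset of $\gs$. It depends only on $x$ and the balls centered in $\gs$.
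\item Every $y\in\gs$ lies in $\conv N(x)$ for some $x\in\gs$.
\item Let $x,x'\in\rr^V$ and $S\subset N(x)$. If some convex combination of $S$ with all coefficients positive lies in $\conv N(x')$, then $S\subset N(x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The open balls cover $\gs$, so $\Psi(x)<0$. By Lemma \ref{l:nested}, a center outside $\gs$ has positive power at $x$. Affine independence is Proposition \ref{p:balls}(3), transported by $f$.

(2) The function $x\mapsto\Psi(x)-|x-y|^2$ is the minimum of the affine functions $\pi_p(x)-|x-y|^2$, whose gradients are $2(y-p)$. Let $x$ maximize this concave function on $\gs$. The optimality condition provides a point $z\in\conv N(x)$ such that
\begin{equation}\label{e:opt}
(y-z)\cdot(x'-x)\le0\quad\text{for all }x'\in\gs.
\end{equation}
By (1), $z$ lies in the carrier of $x$. Since $x$ is in the relative interior of its carrier, we may take $x'=x\pm\epsilon(z-x)$ in \eqref{e:opt}, and so $(y-z)\cdot(x-z)=0$. Taking $x'=y$ gives $(y-z)\cdot(y-x)\le0$. Adding the two, we get $|y-z|^2\le0$. Thus $y=z$.

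(3) Consider the affine function $\phi(q)=|x'-q|^2-|x-q|^2$, which equals $\pi_q(x')-\pi_q(x)$ when $q$ is a center. Put $c=\Psi(x')-\Psi(x)$. On $N(x')$ we have $\phi\le c$. On $S$ we have $\phi\ge c$, with equality only at points of $N(x')$. At the given convex combination both inequalities hold, which forces equality throughout $S$.
\end{proof}

Let $T(L)$ be the simplicial complex consisting of all subsets of the sets $N(x)$ with $x\in|L|$. We write $T=T(\Delta)$.

\begin{proposition}\label{p:triangulation}
The convex hulls of the simplices of $T(L)$ form a subdivision of $L$, namely the pullback of $T$ under $f$. Moreover $N(x)\in T(L)$ for every $x\in\rr^V$ with $\Psi(x)\le0$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:power}(1) and (2), the convex hulls are simplices, each lies in a simplex of $L$, and each simplex of $L$ is a union of them. Suppose that $S\subset N(x)$ and $S'\subset N(x')$, with $x,x'\in|L|$, and that their convex hulls share a relative interior point. Then $S\subset N(x')$ by (3), and so $S=S'$ because $N(x')$ is affinely independent. Thus $T(L)$ is a subdivision.

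Next let $x\in\rr^V$ be arbitrary, and let $S\subset N(x)$ be a nonempty set contained in a simplex $\gs$ of $L$. Applying (2) to the barycenter of $S$, and then (3), we find that $S\subset N(x')$ for some $x'\in\gs$. This has two consequences. First, by (1), the part of $T(L)$ lying in $\gs$ depends only on the balls centered in $\gs$, so $f$ identifies it with the part of $T$ lying in $f(\gs)$. Second, if $\Psi(x)\le0$, then Lemma \ref{l:nested} allows us to take $S=N(x)$.
\end{proof}

\subsection{The hyperbolic polyhedron}
Give $E=\rr^V\times\rr\times\rr$ the quadratic form $(x,\alpha,\beta)\mapsto|x|^2-\alpha\beta$. Its signature is $(|V|+1,1)$. The future cone $C$ consists of the positive multiples of the vectors
\[
v_\infty=(0,0,1)\qquad\text{and}\qquad v(x,t)=(x,1,|x|^2+t^2),\quad x\in\rr^V,\ t\ge0.
\]
The form takes the value $-t^2$ on $v(x,t)$; these are the coordinates of the upper half-space model. To each center $p$ we attach the unit vector
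\[
u_p=r_p^{-1}\,(p,1,|p|^2-r_p^2).
\]
Direct computation gives
\begin{equation}\label{e:pairing}
\ip{v(x,t)}{u_p}=-\frac{\pi_p(x)+t^2}{2r_p},\qquad \ip{v_\infty}{u_p}=-\frac1{2r_p},
\end{equation}
and
\begin{equation}\label{e:gram}
\ip{u_p}{u_q}=\frac{r_p^2+r_q^2-|p-q|^2}{2r_pr_q}.
\end{equation}

\begin{theorem}\label{t:realize}
The vectors $u_p$ form a simple system, and its polar dual is the complex $T(L)$.
\end{theorem}
\begin{proof}
By \eqref{e:pairing}, the cone $Q$ consists of the positive multiples of $v_\infty$ and of the vectors $v(x,t)$ with $\Psi(x)+t^2\ge0$. For such a vector $v$, the set $I_v$ is empty unless $v$ is a multiple of some $v(x,t)$ with $\Psi(x)=-t^2$. In that case $I_v=N(x)$.

For $x'\in|L|$ put $t'=\sqrt{-\Psi(x')}>0$. The vectors $u_p$, $p\in N(x')$, are orthogonal to the timelike vector $v(x',t')$. They are linearly independent because $N(x')$ is affinely independent. Hence their Gram matrix is positive definite. By Proposition \ref{p:triangulation}, every nonempty $I_v$ is contained in such a set $N(x')$, whether $v$ is timelike or null. So the system is simple.

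The same observations show that every $I_v$ belongs to $T(L)$, and that every $N(x')$ with $x'\in|L|$ has the form $I_v$. By Lemma \ref{l:complex} the two complexes coincide.
\end{proof}

\begin{remark}\label{r:local}
The resulting metric on $T(L)$ is explicit. By \eqref{e:gram}, the length of an edge $pq$ is the angle between the outward normals of the two spheres at a point where they meet. Since $p$ and $q$ lie in a common simplex of $L$, this angle equals the length of the edge $f(p)f(q)$ of $T$. Thus the metric, like the triangulation, is pulled back from $T$.
\end{remark}

\section{The Existence Question}\label{s:main}
We can now settle the following question.

\begin{question}\label{q:main}
Does every compact polyhedron admit a triangulation with an extra large piecewise spherical metric?
\end{question}

This is the strict form of Berestovskii's theorem. It is also what remains of the problem of finding flag-no-square subdivisions, which goes back to \cite{Gromov1987}, once the restriction to right angles is dropped. We recall the question from the literature surrounding \cite{Gromov1987} and \cite{DavisMoussong1999}, although we have not been able to confirm where it first appeared in print. To our knowledge it had been answered for general polyhedra only in dimensions at most 3.

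For any complex $L$ over $\Delta$, finite or not, let $T(L)$ denote the pullback of $T$ together with its piecewise spherical metric. By Proposition \ref{p:triangulation} and Remark \ref{r:local}, this agrees with the earlier notation when $L$ is finite.

\begin{theorem}\label{t:main}
For every $n$ there is a subdivision $T$ of the $n$--simplex $\Delta$, with a piecewise spherical metric, such that $T(L)$ is extra large for every complex $L$ over $\Delta$.
\end{theorem}
\begin{proof}
For finite $L$, combine Theorems \ref{t:realize} and \ref{t:polar}. In general, $T(L)$ and its links have only finitely many shapes of simplices. A closed geodesic in the link of a simplex $s$ therefore runs through finitely many simplices. So it lies in the link of $s$ in $T(L_0)$ for some finite subcomplex $L_0\subset L$. Distances in this smaller link are no shorter, so the curve is a closed geodesic there as well, and its length exceeds $2\pi$.
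\end{proof}

If $K$ is a simplicial complex of dimension at most $n$, then its barycentric subdivision $K'$ is a complex over $\Delta$: send the barycenter of each $j$--simplex to the $j$th vertex. This map is compatible with automorphisms and with passage to subcomplexes. Applying Theorem \ref{t:main} to $K'$, we obtain an affirmative answer to Question \ref{q:main}.

\begin{corollary}\label{c:all}
Every finite-dimensional simplicial complex $K$ has a simplicial subdivision with an extra large piecewise spherical metric having finitely many shapes. The subdivision and the metric are invariant under all simplicial automorphisms of $K$. The induced piecewise spherical metric on each subcomplex of $K$ is also extra large.
\end{corollary}

For finite $K$, Theorem \ref{t:realize} says more.

\begin{corollary}\label{c:universal}
Every compact polyhedron is PL homeomorphic to the polar dual of a simple convex hyperbolic polyhedron with finitely many facets and no cusps.
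\end{corollary}

Since one model serves for all complexes of a given dimension, the strict inequalities hold with a uniform margin.

\begin{corollary}\label{c:gap}
For each $n$ there is an $\epsilon_n>0$ such that, for every complex $L$ over the $n$--simplex, all closed geodesics in $T(L)$ and in its links have length at least $2\pi+\epsilon_n$.
\end{corollary}
\begin{proof}
In a complex with finitely many shapes, a local geodesic of length at most $3\pi$ can be divided into a bounded number of arcs, each lying in a simplex, and the bound depends only on the set of shapes \cite[I.7.28--29]{BridsonHaefliger1999}. So in the proof of Theorem \ref{t:main}, for geodesics of length at most $3\pi$, we may take $L_0$ to have a number of simplices bounded in terms of $T$. Up to isomorphism over $\Delta$ there are finitely many such $L_0$, and hence finitely many links to consider.

Each of these links is compact and $\cat(1)$, so its local geodesics of length at most $\pi$ are minimizing. By the Arzel\`a--Ascoli theorem, if it has a closed geodesic at all, then it has a shortest one. That geodesic is longer than $2\pi$.
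\end{proof}

The margin cannot be made arbitrarily large. The reason is the counting argument that excludes flag-no-square triangulations of manifolds \cite{Moussong1988, JanuszkiewiczSwiatkowski2003}.

\begin{proposition}\label{p:limit}
Every piecewise spherical triangulation of a closed manifold of dimension at least $5$ has a link containing a closed geodesic of length less than $4\pi$.
\end{proposition}
\begin{proof}
The link of a simplex of codimension 5 is a homology 4--manifold with the homology of $S^4$. Its face numbers satisfy
\[
f_0-f_1+f_2-f_3+f_4=2,\qquad 2f_1-3f_2+4f_3-5f_4=0,\qquad 2f_3=5f_4.
\]
Hence $f_2=2f_4+2f_0-4>2f_4$. The link of a triangle in it is a circle, and the average number of edges in these circles is $10f_4/f_2<5$. So some link is a circle with at most four edges, each of length less than $\pi$.
\end{proof}

With all-right simplices such a circle has length at most $2\pi$. Corollary \ref{c:all} shows that a suitable subdivision and choice of shapes always push it, together with every other closed geodesic, beyond that value.

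\end{document}
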